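\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\dist{\mathrm{dist}_G}

\title[A short proof of positive speed]{A short proof that self-avoiding walks have positive speed on graphs with more than one end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Self-avoiding walks (SAWs) on a graph have positive speed if the endpoints of a uniformly chosen $n$-step SAW are at distance of order $n$, outside an event of exponentially small probability. Li proved this for quasi-transitive graphs with more than one end, under two assumptions on a cut set. Lehner, Lindorfer and Panagiotis proved it when there are infinitely many ends and the automorphism group fixes none of them.

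We give a short elementary proof that applies to every connected, locally finite, quasi-transitive graph with more than one end. It rests on showing that the SAWs contained in a cycle have finite total weight at the critical point. Neither Kesten's pattern theorem nor a tree decomposition is needed.
\end{abstract}

\maketitle

\section{Introduction}

A self-avoiding walk (SAW) is a walk on a graph whose vertices are all distinct. The model comes from polymer chemistry \cite{Flory}, and its two basic questions ask how many such walks there are and how far a typical one travels; see \cite{MS}. We consider the second question, on graphs that can be split into infinite parts by deleting finitely many vertices.

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph. We call $G$ \textbf{quasi-transitive} if its automorphism group has finitely many orbits on $V$. For $S\subset V$, let $G\setminus S$ be the subgraph induced by $V\setminus S$. The graph has \textbf{more than one end} if $G\setminus S$ has at least two infinite components for some finite $S$. We write walks as sequences of vertices $\pi=(\pi(0),\ldots,\pi(n))$; parallel edges would not affect any argument.

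Let $c_n(v)$ count the $n$-step SAWs from $v$. Hammersley \cite{Ham} proved that on a quasi-transitive graph there is a number $\mu\in[1,\infty)$, the \textbf{connective constant}, with
\begin{equation}\label{cc}
\lim_{n\to\infty}c_n(v)^{1/n}=\mu\qquad\text{for every }v\in V.
\end{equation}
This is the only result from the literature that our proofs use.

Write $\|\pi\|=\dist(\pi(0),\pi(n))$ for the \textbf{displacement} of $\pi$, and $\mathbb P_n^v$ for the uniform measure on the $n$-step SAWs from $v$. SAWs have \textbf{positive speed} if $\mathbb P_n^v(\|\pi\|\le\alpha n)$ decays exponentially in $n$ for some $\alpha>0$. This fails on $\ZZ^d$ for $d\ge2$ \cite{DH}. It holds for certain hyperbolic tilings \cite{MW}, for non-amenable Cayley graphs satisfying a spectral condition \cite{NP}, and for graphs with a transitive non-unimodular group of automorphisms \cite{Hut}.

Among graphs with more than one end, those with two ends were studied by Alm and Janson \cite{AJ}. Li \cite[Theorem 1.3]{Li} proved two general statements, by a variant of Kesten's proof of the pattern theorem \cite{Kes}. The first assumes a finite connected cut set $S$ such that each component of $G\setminus S$ can be moved into another by an automorphism, with short connecting paths. It concludes that SAWs of linear displacement have growth rate $\mu$. The second assumes in addition that a SAW can be routed through every vertex of $S$, and concludes positive speed.

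Lehner, Lindorfer and Panagiotis \cite{LLP} later proved positive speed on quasi-transitive graphs with infinitely many ends, provided that the automorphism group fixes no end. Together with \cite{Hut}, this covers all transitive graphs with infinitely many ends. They encode SAWs along an invariant tree decomposition and analyse the Jacobian of the resulting system of equations. This shows that polygons are exponentially rarer than SAWs, and positive speed then follows from a theorem of Panagiotis \cite{Pan}. Their method also gives precise asymptotics for $c_n(v)$, which we do not address.

We prove both of Li's conclusions with neither assumption, and with no condition on fixed ends.

\begin{theorem}\label{main}
Let $G$ be an infinite, connected, locally finite, quasi-transitive graph with more than one end, and let $\mu$ be its connective constant.
\begin{enumerate}
\item[A.] There is $a\in(0,1]$ such that
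\[
\lim_{n\to\infty}\big|\{\pi:\ \pi\text{ is an $n$-step SAW from $v$, }\|\pi\|\ge an\}\big|^{1/n}=\mu,
\]
uniformly in $v\in V$.
\item[B.] There are $C,\alpha,\beta>0$ such that, for all $v\in V$ and $n\ge1$,
\[
\mathbb P_n^v(\|\pi\|\le\alpha n)\le Ce^{-\beta n}.
\]
\end{enumerate}
\end{theorem}

In particular, the mean square displacement is of order $n^2$. The proof is built on the following notion.

\begin{definition}
The \textbf{interior} $\pi^\circ$ of a SAW $\pi$ is the set of its vertices other than its endpoints. We call $\pi$ a \textbf{gate} if its endpoints lie in different components of $G\setminus\pi^\circ$.
\end{definition}

A SAW with at least two steps fails to be a gate exactly when it is part of a cycle. Let $f_n(v)$ count the $n$-step SAWs from $v$ that are not gates, and put $f_n=\max_v f_n(v)$.

\begin{theorem}\label{key}
Under the hypotheses of Theorem \ref{main}, $\sum_{n\ge0}f_n\,\mu^{-n}<\infty$.
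\end{theorem}

A SAW cannot return through a gate it has passed. Each of a family of edge-disjoint gates along a SAW therefore contributes to its displacement, and Theorem \ref{main} follows quickly from Theorem \ref{key}. To prove the latter, we first find a gate $P$ that can be repeated periodically. We then cut an arbitrary SAW into a \emph{bounded} number of single steps and bridges, where a bridge is a SAW that can be extended in boundedly many steps to pass through $P$ at both ends. Bridges can be concatenated freely, and this bounds the total weight of those that are not gates.

\begin{example}
On the cylinder $\ZZ\times\ZZ_l$, a SAW that enters $\{0\}\times\ZZ_l$ from the left, visits all of it and leaves to the right is a gate.

For a graph outside the scope of the theorems in \cite{Hut,LLP}, take the $3$-regular tree with a distinguished end, and join each vertex to its grandparent by a new path of length two. The result is quasi-transitive but not transitive, and all its automorphisms fix an end. Theorem \ref{main} applies to it.
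\end{example}

Cayley graphs are transitive, so the following is a special case of Theorem \ref{main}. It contains \cite[Theorems 1.7 and 1.8]{Li}, and its proof does not involve Stallings' theorem.

\begin{corollary}
SAWs have positive speed on every locally finite Cayley graph of a finitely generated group with more than one end.
\end{corollary}

Several of the ideas used below come from earlier work. Blocking the return of a walk with the walk itself is the idea behind Li's second assumption. Lemma \ref{dfs}, which makes that assumption unnecessary, is a finite form of the known fact that each end contains a ray meeting all its other rays; see \cite[Section 8.2]{Die} and \cite{GH}. In the language of symbolic dynamics \cite{LM}, Lemma \ref{glue}(b) says that a gate is a synchronizing word. Cutting walks into bridges goes back to Hammersley and Welsh \cite{HW}, and bounding critical weights by concatenation goes back to Kesten \cite{Kes}. Combining these two to show that a pattern must occur is an unpublished argument of Hammersley, reported in \cite{JvR} and extended by Grimmett \cite{Gri} to graphs with a height function. Our bridges are defined by gates and need no height function. The block argument in Section \ref{s3} is standard; compare \cite[Lemma 7.2.5]{MS}.

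Section \ref{s2} contains the proof of Theorem \ref{key}, and Section \ref{s3} derives Theorem \ref{main} from it.

\section{Proof of Theorem \ref{key}}\label{s2}

From now on $G$ satisfies the hypotheses of Theorem \ref{main}. We write $|\pi|$ for the number of steps of a walk, $\overline\pi$ for its reversal, and $\pi\pi'$ for concatenation when $\pi'$ starts where $\pi$ ends. In statements about sets, a walk stands for its vertex set. Let $B(v,r)$ be the set of vertices within distance $r$ of $v$. A \textbf{copy} of a set or walk is its image under an automorphism; copies of a walk keep its direction.

Two elementary facts will be used. Deleting finitely many vertices from an infinite, connected, locally finite graph leaves finitely many components, so at least one is infinite. By quasi-transitivity, for each finite set $X\subset V$ there is $r$ such that every ball of radius $r$ contains a copy of $X$.

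\subsection{Gates}

\begin{lemma}\label{glue}
Let $p$ be a gate.
\begin{enumerate}
\item[(a)] If $p$ is a subwalk of a SAW $\pi$, then $p^\circ$ separates the endpoints of $\pi$. In particular, $\pi$ is a gate.
\item[(b)] If $\sigma p$ and $p\sigma'$ are SAWs, then so is $\sigma p\sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma p$ is a SAW, then $\sigma$ lies in the component of $G\setminus p^\circ$ containing the first vertex of $p$. If $p\sigma'$ is a SAW, then $\sigma'$ lies in the component containing the last vertex of $p$. These components are different, which gives both claims.
\end{proof}

Fix a finite set $S$ such that $G\setminus S$ has at least two infinite components. By enlarging $S$, we may take it to be connected. For a SAW $q$, delete from $G$ all vertices of $q$ except the last, and let $D(q)$ be the component containing the last. This is the region in which $q$ can be continued.

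\begin{lemma}\label{dfs}
For each $s\in S$ and each infinite component $A$ of $G\setminus S$, there is a SAW $q_{s,A}$ in $S\cup A$, starting at $s$, such that $D(q_{s,A})$ is an infinite subset of $A$.
\end{lemma}

\begin{proof}
Work in the connected subgraph $H$ induced by $S\cup A$, and define $D_H(q)$ like $D(q)$ with $H$ in place of $G$. Consider the SAWs $q$ from $s$ for which $D_H(q)$ is infinite; the $0$-step walk is one. Choose one that minimizes $|D_H(q)\cap S|$.

Suppose that $y\in D_H(q)\cap S$. Take a SAW $\omega$ in $D_H(q)$ from the last vertex of $q$ to $y$, and an infinite component $D'$ of $D_H(q)\setminus\omega$. Continue $q$ along $\omega$ up to the last vertex of $\omega$ with a neighbour in $D'$, and then step into $D'$. The new SAW $q'$ contains every vertex of $H\setminus D'$ adjacent to $D'$. Hence $D_H(q')=D'\subseteq D_H(q)\setminus\{y\}$, contrary to the choice of $q$.

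Thus $D_H(q)\subseteq A$. All neighbours of $A$ belong to $H$, so $D(q)=D_H(q)$.
\end{proof}

\begin{lemma}\label{twice}
There are a gate $P$ and a SAW $Q$ that begins with $P$ and ends with a copy of $P$ disjoint from $P$.
\end{lemma}

\begin{proof}
If $b\notin S\cup A$ is a neighbour of $s$, then the step $(b,s)$ followed by $q_{s,A}$ is a gate, since $b\notin D(q_{s,A})$. Call these finitely many gates \emph{standard}.

Let $\pi$ be a SAW with $D(\pi)$ infinite. Then $D(\pi)$ contains arbitrarily large balls disjoint from $\pi$, and hence a copy $\gamma S$ of $S$ disjoint from $\pi$. Continue $\pi$ as a SAW until it first reaches $\gamma S$, say by the step $(\gamma b,\gamma s)$. Up to $\gamma b$ the walk lies in a single component of $G\setminus\gamma S$, so it avoids $\gamma A$ for some infinite component $A$ of $G\setminus S$. Append $\gamma q_{s,A}$. The result $\pi'$ is a SAW ending with a copy of a standard gate, and $D(\pi')=\gamma D(q_{s,A})$ is again infinite.

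Iterating from a $0$-step walk gives an infinite SAW containing infinitely many copies of standard gates. Some standard gate occurs infinitely often, so two of its occurrences are disjoint. Let $P$ be the earlier one, and let $Q$ run from the start of $P$ to the end of the later one.
\end{proof}

Fix such $P$ and $Q$. Write $Q=PT$, and let $\tau$ be an automorphism such that $T$ ends with $\tau P$. By Lemma \ref{glue}(b) and induction on $k$, the walk $PT(\tau T)\cdots(\tau^kT)$ is a SAW ending with $\tau^{k+1}P$. Therefore
\[
L=\cdots(\tau^{-1}T)\,T\,(\tau T)\cdots
\]
is a doubly infinite SAW. It contains $Q$, and each of its $|Q|$-step subwalks contains a copy of $P$.

\subsection{Cutting a walk into bridges}

Choose $R$ so that every ball of radius $R$ contains a copy of $Q$. Choose $K\ge R+|Q|$ so that every ball of radius $R$ has at most $K$ vertices. Put $P^+=P$ and $P^-=\overline P$; both are gates.

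\begin{definition}\label{def}
Let $\pi$ be a SAW and $\epsilon\in\{+,-\}$.
\begin{enumerate}
\item An \textbf{exit} from $\pi$ at a vertex $z\in\pi$, with \textbf{sign} $\epsilon$, is a SAW of at most $K$ steps that starts at $z$, has no other vertex in $\pi$, and ends with a copy of $P^\epsilon$.
\item We call $\pi$ a \textbf{bridge} if there is a SAW $\sigma\pi\sigma'$ with $|\sigma|,|\sigma'|\le2K$ such that, for some sign $\epsilon$, the walk $\sigma$ begins with a copy of $P^\epsilon$ and $\sigma'$ ends with a copy of $P^\epsilon$.
\end{enumerate}
\end{definition}

If $\pi$ has disjoint exits $e,e'$ of opposite signs at its first and last vertices, then the SAW $\overline e\pi e'$ shows that $\pi$ is a bridge. Note also that an exit from $\pi$ at $z$ is an exit from every subwalk of $\pi$ containing $z$.

\begin{lemma}\label{exit}
Let $\pi$ be a SAW.
\begin{enumerate}
\item[(a)] For each sign, $\pi$ has an exit with that sign.
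\item[(b)] If $z\in\pi$ and $\dist(y,z)=\dist(y,\pi)=R+1$ for some vertex $y$, then $\pi$ has an exit at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some copy of $L$ passes within distance $R$ of $\pi(0)$. Go from $\pi(0)$ to this copy by a shortest path, and then follow it for ever, forwards if the required sign $\epsilon$ is $+$ and backwards otherwise. Every $K$-step subwalk of the resulting infinite SAW contains a copy of $P^\epsilon$. Take the $K$ steps following its last visit to $\pi$, and stop at the end of such a copy.

(b) The ball $B(y,R)$ is connected, disjoint from $\pi$ and adjacent to $z$, and it contains a copy $Q'$ of $Q$. Step from $z$ into the ball, and move inside it along a SAW until first reaching $Q'$. The copies of $P$ at the two ends of $Q'$ are disjoint, so by following $Q'$ forwards or backwards we can run through the whole of one of them. This takes at most $|B(y,R)|\le K$ steps in all.
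\end{proof}

\begin{lemma}\label{cut}
There is a constant $M$ such that every SAW is a concatenation of at most $M$ subwalks, each of which is a bridge or a single step.
\end{lemma}

\begin{proof}
Let $\pi$ be an $n$-step SAW. We cut it in three rounds, discarding any $0$-step pieces.

\smallskip
\noindent\emph{Round 1: exits at both endpoints.}
At most $2K$ vertices of $\pi$ lie in $B(\pi(0),R)\cup B(\pi(n),R)$. Make each of the at most $4K$ steps incident to them a piece of its own. The rest of $\pi$ consists of at most $2K$ subwalks $u$. Each avoids both balls, and each of its endpoints is adjacent to one of the balls. By Lemma \ref{exit}(b), $u$ has exits $e$ and $e'$ at its first and last vertices.

\smallskip
\noindent\emph{Round 2: disjoint exits.}
If $e$ and $e'$ are disjoint, leave $u$ as it is. Otherwise both lie in $B(u(0),2K)$. Put $Y=B(u(0),3K+R+1)$. Only finitely many vertices of $G$ lie outside the infinite components of $G\setminus Y$, and by quasi-transitivity their number is at most a constant $N$. If $|u|<N$, cut $u$ into single steps.

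If $|u|\ge N$, then $u$ meets an infinite component of $G\setminus Y$. On this component the function $\dist(\cdot,u)$ takes the value $0$, is unbounded, and changes by at most one along each edge. It therefore equals $R+1$ at some $y\notin Y$. By Lemma \ref{exit}(b), $u$ has an exit at a vertex $z$ with $\dist(y,z)=R+1$. Since $\dist(u(0),z)>3K$, this exit avoids $B(u(0),2K)$, so it is disjoint from $e$ and $e'$. Cut $u$ at $z$. Each of the two parts has disjoint exits at its endpoints.

\smallskip
\noindent\emph{Round 3: opposite signs.}
Let $u$ now be a piece with disjoint exits $e,e'$ at its first and last vertices. If their signs are opposite, $u$ is a bridge. If they have the same sign, Lemma \ref{exit}(a) gives an exit $e''$ of the other sign from the SAW $\overline eue'$, say at $z$.

If $z\in u^\circ$, cut $u$ at $z$. The two parts have the exits $e,e''$ and $e'',e'$, so both are bridges. If $z\in e'$, let $\sigma'$ follow $e'$ up to $z$ and then follow $e''$. Since $|\sigma'|\le2K$, the SAW $\overline eu\sigma'$ shows that $u$ is a bridge. The case $z\in e$ is symmetric.

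\smallskip
The total number of pieces is at most $M=4K+2K\max\{N,4\}$.
\end{proof}

\subsection{Counting bridges}

\begin{lemma}\label{count}
There is a constant $Z$ such that $\sum_u\mu^{-|u|}\le Z$ for every $v\in V$, where the sum is over the bridges $u$ from $v$ that are not gates.
\end{lemma}

\begin{proof}
For each such $u$, fix $\sigma,\sigma',\epsilon$ as in Definition \ref{def}. As $\sigma$ ends at $v$ and has at most $2K$ steps, the number of possible pairs $(\sigma,\epsilon)$ is bounded uniformly in $v$. It suffices to bound the sum over the set $U$ of those $u$ with one given pair.

Let $p$ be the copy of $P^\epsilon$ with which $\sigma$ begins. Fix $0<x<1/\mu$, and put
\[
\chi=\sum_{h:\ ph\text{ is a SAW}}x^{|h|}.
\]
By \eqref{cc} we have $1\le\chi<\infty$. The value of $\chi$ is unchanged if $p$ is replaced by a copy.

For $u\in U$, let $p_u$ be the copy of $p$ with which $\sigma'$ ends, and let $h$ be any walk such that $p_uh$ is a SAW. By Lemma \ref{glue}(b), $\sigma u\sigma'h$ is a SAW. It has the form $ph'$ with $|h'|\le|u|+|h|+4K$.

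At most $2K$ pairs $(u,h)$ give the same $h'$. Indeed, since $\sigma$ is fixed, $h'$ determines the walk $u\sigma'h$, and hence the length $t$ of its shortest initial subwalk that is a gate. By Lemma \ref{glue}(a), $u\sigma'$ is a gate and no subwalk of $u$ is, so $t-2K\le|u|<t$. Once $|u|$ is known, so are $u$, then $\sigma'$, and then $h$.

Summing over the pairs $(u,h)$ and using $x<1$, we get
\[
x^{4K}\Big(\sum_{u\in U}x^{|u|}\Big)\chi\le2K\chi .
\]
Cancel $\chi$ and let $x\uparrow1/\mu$ to obtain $\sum_{u\in U}\mu^{-|u|}\le2K\mu^{4K}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{key}]
If a SAW is not a gate, then by Lemma \ref{glue}(a) none of its subwalks is. By Lemma \ref{cut}, it is thus a concatenation of at most $M$ pieces, each a single step or a bridge that is not a gate. Let $\Delta$ be the maximal degree of $G$. Summing over the pieces one at a time, Lemma \ref{count} gives
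\[
\sum_{n\ge0}f_n(v)\mu^{-n}\le\sum_{j=0}^M(\Delta+Z)^j\qquad\text{for every }v\in V.
\]
Now sum over one vertex $v$ from each of the finitely many orbits.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

We need Theorem \ref{key} at a single length only: there is $m\ge1$ with $f_m<\mu^m$. Put $c_n=\max_vc_n(v)$, and choose $\theta\in(0,1)$ and $\lambda\in(0,\mu)$ such that
\[
f_m+\theta c_m\le\lambda^m .
\]

\begin{proof}[\bf Proof of Theorem \ref{main} B]
Write $n=km+r$ with $0\le r<m$. Divide an $n$-step SAW $\pi$ into $k$ consecutive blocks of $m$ steps and a remainder of $r$ steps. Let $J(\pi)$ be the number of blocks that are gates. By Lemma \ref{glue}(a), a shortest path between the endpoints of $\pi$ meets the interior of each of these gates. The interiors are disjoint and do not contain $\pi(0)$, so
\[
\|\pi\|\ge J(\pi).
\]
Give a block weight $\theta$ if it is a gate and weight $1$ otherwise. The blocks starting at any given vertex have total weight at most $f_m+\theta c_m$. Summing over the $n$-step SAWs from $v$, and ignoring the avoidance between different blocks, we find
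\[
\sum_\pi\theta^{\|\pi\|}\le\sum_\pi\theta^{J(\pi)}\le(f_m+\theta c_m)^kc_r\le C_1\lambda^n,
\qquad C_1=\max_{0\le j<m}c_j\lambda^{-j}.
\]
Since $\lambda<\mu$, we can choose $\alpha\in(0,1)$ and $\beta>0$ with $\theta^{-\alpha}\lambda\le\mu e^{-2\beta}$. By \eqref{cc} and quasi-transitivity, there is $C_2>0$ with $c_n(v)\ge C_2(\mu e^{-\beta})^n$ for all $n$ and $v$. Hence
\[
\mathbb P_n^v(\|\pi\|\le\alpha n)\le\frac{\theta^{-\alpha n}}{c_n(v)}\sum_\pi\theta^{\|\pi\|}\le\frac{C_1}{C_2}\,e^{-\beta n}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} A]
Take $a=\alpha$. By Part B, the number of $n$-step SAWs from $v$ with $\|\pi\|\ge an$ lies between $(1-Ce^{-\beta n})c_n(v)$ and $c_n(v)$. Its $n$th root tends to $\mu$ by \eqref{cc}, uniformly in $v$ because there are finitely many orbits.
\end{proof}

\end{document}
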